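\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{\bf Duality and Torelli theorems for the relative Prymians of Markushevich and Tikhomirov}
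\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menet proved that duality acts as a rational involution on the moduli space of the Lagrangian fibrations of Markushevich and Tikhomirov, and that a very general relative Prymian determines the K3 surface with involution from which it is built. We settle both questions without the genericity assumption. Duality is defined on the whole moduli space, where it is a Fricke involution. The fibration always determines the surface and its involution. The underlying variety always determines the surface, and we classify these varieties birationally. It does not determine the involution: arbitrarily many non-conjugate involutions can have isomorphic Prymians, and isomorphic Prymians can have non-birational duals.
\end{abstract}

\section*{Introduction}
A symplectic V-manifold is a variety with finite quotient singularities whose smooth locus carries a holomorphic symplectic form. Markushevich and Tikhomirov \cite{MT} attached such a variety $\cP$, of dimension 4, to a K3 surface $S$ with an involution $\tau$ whose quotient is a del Pezzo surface of degree 2. It is a relative compactified Prymian, and it has a Lagrangian fibration in abelian surfaces with a polarization of type $(1,2)$. The pairs $(S,\tau)$ form the 12-dimensional moduli space $\fM=\fM_{8,8,1}$ of 2-elementary K3 surfaces.

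A generic pair $(S,\tau)$ is given by two totally tangent plane quartics, and exchanging them gives a second pair $(\wt S,\wt\tau)$. Menet \cite{Menet} showed that the fibrations of the two Prymians $\cP$ and $\wt\cP$ are dual, so that duality is a rational involution of $\fM$. He then proved a Torelli theorem \cite[Theorem 4.2]{Menet}: if $S$ has Picard number 8, the variety $\cP$ determines $(S,\tau)$. In particular $\cP\not\simeq\wt\cP$ for very general $S$. The hypothesis on the Picard number excludes a dense union of divisors of $\fM$.

We will describe what happens without this hypothesis.
\begin{itemize}
\item \emph{Duality is everywhere defined} (Theorem \ref{duality}). The space $\fM$ is the complement of a divisor in an arithmetic quotient $\fF$. Every point of $\fF$ corresponds to a Lagrangian fibration, unique up to birational equivalence, and duality is an explicit biregular involution of $\fF$, of Fricke type. The total space can be birational to that of the dual only on a countable union of subvarieties of codimension at least 6, and this bound is sharp (Corollary \ref{codim}).
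\item \emph{Torelli theorems hold on all of $\fM$} (Theorem \ref{torelli}). The birational class of the fibration determines $(S,\tau)$. The birational class of the variety $\cP$ determines $S$. A complete birational invariant of $\cP$ is the transcendental Hodge lattice of $S$ together with two explicit overlattices.
\item \emph{The variety $\cP$ does not determine $\tau$} (Theorem \ref{failure}). On infinitely many divisors of $\fM$, where the Picard number is 9, there are isomorphic Prymians whose duals are not even birational. For every $k$, a dense set of surfaces $S$ carry $k$ pairwise non-conjugate involutions with isomorphic Prymians.
\end{itemize}
Thus Menet's Torelli theorem is false as soon as the Picard number 9 is allowed, and duality is not an operation on isomorphism classes of varieties.

The proofs use the theory of orbifolds of Nikulin type, which was developed after \cite{Menet}. We need their Beauville--Bogomolov lattice \cite{MenetBB}, the Torelli theorem \cite{MenetT,MR1}, the wall divisors \cite{MR2} and the monodromy group \cite{BMM}. Nanni \cite{Nanni} classified their Lagrangian fibrations up to deformation. Camere, Garbagnati, G.~Kapustka and M.~Kapustka \cite{CGKK} identified the transcendental lattice of a Nikulin orbifold with that of the fixed K3 surface; this is closely related to our Proposition \ref{fricke}. We also have to correct one statement of \cite{MT} which is used in \cite{Menet}: the quotient of $S^{[2]}$ considered there is birational to $\wt\cP$, and in general not to $\cP$.

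Section \ref{construction} fixes the notation and collects the known results that we use. Section \ref{dualprym} describes the dual Prym surface in two ways. Section \ref{periods} compares the periods of $S$ and $\wt S$ and lists the self-dual pairs of quartics. Section \ref{whole} extends duality to $\fF$, and Section \ref{last} contains the Torelli theorems and the counterexamples.

\section{The Prymian $\cP$ and orbifolds of Nikulin type}\label{construction}
For a lattice $L$ we write $L^\vee$ for its dual, $A_L=L^\vee/L$ for its discriminant group, $L(d)$ for $L$ with the form multiplied by $d$, and $L_p=L\otimes\Z_p$. The hyperbolic plane is $U$, and $I_{1,7}$ is the odd unimodular lattice of signature $(1,7)$.

Let $\fM$ be the moduli space of K3 surfaces $S$ with an antisymplectic involution $\tau$ whose invariant lattice is $M=I_{1,7}(2)$. The anti-invariant lattice $H^-(S)\subset H^2(S,\Z)$ is isometric to
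$$T=U^2\oplus D_4(-1)\oplus\langle-2\rangle^6.$$
Put
$$\Omega=\{\omega\in\PP(T_\C)\mid \omega^2=0,\ (\omega,\overline\omega)>0\},\qquad \fF=\Omega/O(T).$$
Then $\fF$ is an irreducible quasi-projective variety of dimension 12. The period map identifies $\fM$ with the complement in $\fF$ of the image of the hyperplanes $d^\perp$, where $d\in T$ and $d^2=-2$ (Yoshikawa \cite{Yo}; see \cite[Section 3.2]{Menet}). We call $\omega$ \emph{general} if $\omega^\perp\cap T=0$. This means that $\omega$ is the period of a pair $(S,\tau)$ of Picard number 8.

Let $(S,\tau)\in\fM$. By Nikulin's classification the fixed locus of $\tau$ is a smooth curve of genus 3. So the quotient $\rho:S\to X$ is branched in an irreducible curve $\Delta_0\in|-2K_X|$, the surface $X$ is a weak del Pezzo surface of degree 2, and $M=\rho^*\Pic X$. Let $\mu:X\to\PP^2$ be the anticanonical morphism, $\pi=\mu\circ\rho$ and $H=\pi^*\mathcal O(1)$.

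Let $Q$ be a ternary quadratic form, possibly zero, and let $F,G$ be equations of smooth plane quartics with $F+G=Q^2$. Consider the quartic surfaces
\begin{equation}\label{eq:S}
S:\ w^4-2Qw^2+F=0,\qquad\qquad \wt S:\ w^4-2Qw^2+G=0,
\end{equation}
with the involutions $\tau,\wt\tau$ given by $w\mapsto-w$. Here $X$ is the surface $u^2=G$, and $S$ is its double cover $w^2=u+Q$, branched in a curve isomorphic to $\{F=0\}$. Hence both pairs belong to $\fM$. They are the two pairs attached in \cite{Menet} to the quartics $\overline{B_0}=\{G=0\}$ and $\overline{\Delta_0}=\{F=0\}$. Let $\fU\subset\fM$ be the constructible set of pairs of the form \eqref{eq:S}.

\begin{lemme}\label{inU}
Every pair $(S,\tau)\in\fM$ of Picard number 8 belongs to $\fU$.
\end{lemme}
\begin{proof}
The involution acts trivially on $\Pic S$. A $(-2)$-curve on $X$ would miss $\Delta_0$ and split into two disjoint curves exchanged by $\tau$. So $X$ has an equation $u^2=G$ with $G$ smooth, and $\Delta_0$ has an equation $cu+Q=0$. If $c=0$, then $S$ covers the smooth quadric $w^2=Q$, whose two rulings are exchanged by $\tau$. So we can take $c=1$.
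\end{proof}

By a \emph{fibration} we mean a dominant rational map of irreducible varieties with irreducible general fibre. Two fibrations are \emph{equivalent}, written $Y\approx Y'$, if they are related by birational maps of the total spaces and of the bases. If the general fibre is an abelian surface, the \emph{dual} fibration $Y^\vee$ is any model of the Picard variety $\Pic^0$ of the generic fibre.

Let $(S,\tau)\in\fM$, let $t$ be the generic point of the dual plane $\PP^{2\vee}$, and put $C=\pi^{-1}(t)$, $E=\mu^{-1}(t)$. These are smooth curves of genus 3 and 1 over $\C(\PP^{2\vee})$. The Prym surface $P=\ker(1+\tau)\subset J(C)$ is complementary to $\rho^*J(E)\simeq J(E)$. Its dual is $P^\vee=J(C)/\rho^*J(E)$, and the natural isogeny $P\to P^\vee$ has degree 4 (see \cite{Barth}).

\begin{defi}
The relative Prymian $\cP=\cP_{(S,\tau)}$ is the fibration over $\PP^{2\vee}$ with generic fibre $P$.
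\end{defi}

This defines $\cP$ up to equivalence for every pair in $\fM$. For most pairs there is a preferred model, inside the moduli space of semistable sheaves on $S$ with Mukai vector $(0,H,-2)$.

\begin{thm}\label{MT}
For $(S,\tau)$ in a dense Zariski open set $\fV\subset\fM$, this model is a projective symplectic V-manifold with 28 singular points of type $\C^4/\{\pm1\}$, and the support map to $\PP^{2\vee}$ is a Lagrangian fibration.
\end{thm}
\begin{proof}
See \cite[Theorem 3.4]{MT}.
\end{proof}

Statements about isomorphisms of Prymians always refer to this model. We are free to shrink $\fV$. We assume that it lies in $\fU$, that it is stable under $S\mapsto\wt S$, and that its members are sufficiently generic in the sense of \cite[Definition 1.1]{Menet}. We also remove the finitely many divisors on which the period is orthogonal to some $v\in T$ with $-12\le v^2<0$.

A symplectic involution $\iota$ of a manifold $Z$ of $K3^{[2]}$-type fixes a K3 surface $\Sigma$ and 28 points, and its invariant lattice is $U^3\oplus E_8(-2)\oplus\langle-2\rangle$ (see \cite{Mongardi}). Let $M'$ be the blowup of $Z/\iota$ along the image of $\Sigma$. The irreducible symplectic V-manifolds deformation equivalent to $M'$ are the \emph{orbifolds of Nikulin type}. We will use the following facts about them.

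\begin{thm}\label{known}
Let $Y$ and $Y'$ be orbifolds of Nikulin type.
\begin{itemize}
\item[(1)] The Beauville--Bogomolov lattice $H^2(Y,\Z)$ is isometric to $\Lambda=U(2)^3\oplus E_8(-1)\oplus\langle-2\rangle^2$. More precisely, let $L=H^2(Z,\Z)^\iota$. Then $H^2(M',\Z)$ is the even sublattice of $L^\vee(2)\oplus\Z\theta$. Here $L^\vee$ is embedded by push-forward to $Z/\iota$ followed by pull-back, $2\theta$ is the class of the exceptional divisor, and $\theta^2=-1$.
\item[(2)] The period map is a local isomorphism, and $Y$ is projective if it has an integral $(1,1)$-class of positive square. If there is a Hodge isometry $H^2(Y,\Z)\to H^2(Y',\Z)$, then $Y$ and $Y'$ are bimeromorphic. If it sends a Kähler class to a Kähler class, they are isomorphic.
\item[(3)] A projective symplectic V-manifold with isolated singularities which is birational to a projective $Y$ is of Nikulin type. Any such birational map is an isomorphism in codimension one and induces a Hodge isometry on $H^2(-,\Z)$.
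\item[(4)] There is an $O(\Lambda)$-invariant set of vectors $v\in\Lambda$, all with $-12\le v^2<0$, with the following property. Call \emph{walls} those of type $(1,1)$ on $Y$. Then the Kähler cone is one of the chambers cut out in the positive cone by the hyperplanes orthogonal to the walls. Every period, together with any of its chambers, is realized by a marked orbifold and its Kähler cone.
\item[(5)] If $f\in H^2(Y,\Z)$ is nonzero, nef and isotropic, a multiple of $f$ defines a Lagrangian fibration. On a small deformation of $Y$ over a disc along which $f$ stays of type $(1,1)$, a multiple of $f$ is relatively base point free.
\end{itemize}
\end{thm}
\begin{proof}
For (1) see \cite{MenetBB} and \cite[Section 3]{MR2}. Part (2) combines \cite{MenetT} and \cite[Theorem 1.1]{MR1} with the fact that the monodromy group is $O^+(\Lambda)$ \cite[Theorem 1.1]{BMM}. For (3) see \cite[Theorem 6.16]{BL}. For (4) see \cite{MR1,MR2} and \cite[Proposition 2.3]{CGKK}. The two assertions of (5) are proved in \cite{Nanni} and in \cite[Section 3]{OO}; the second extends a theorem of Matsushita.
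\end{proof}

\section{The dual Prym surface}\label{dualprym}
Let $(S,\tau)\in\fU$. We mark with a tilde the objects attached to $(\wt S,\wt\tau)$. Above a general point of $\PP^2$, the points of $S$ are given by $w=\pm a,\pm b$, where $a^2+b^2=2Q$ and $a^2b^2=F$. The points of $\wt S$ are then given by $w=(\pm a\pm b)/\sqrt2$. The rules
$$\Phi[a]=\Big[\frac{a+b}{\sqrt2}\Big]+\Big[\frac{a-b}{\sqrt2}\Big],\qquad \Psi\Big[\frac{a+b}{\sqrt2}\Big]=[a]+[b]$$
define a correspondence $\Phi$ from $S$ to $\wt S$, finite over both, and its transpose $\Psi$. This is the bigonal construction of Pantazis \cite{Panta}, applied to the surfaces instead of their curves. Identities between finite correspondences can be checked on a general point, and we find
\begin{equation}\label{eq:corr}
\Phi(1+\tau)=\wt\pi^*\pi_*=(1+\wt\tau)\Phi,\qquad \Psi\Phi=1-\tau+\pi^*\pi_*.
\end{equation}

For a general closed fibre, the next statement is \cite[Proposition 2.1]{Menet}. We need it over the function field of the base.

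\begin{prop}\label{pantazis}
For $(S,\tau)\in\fU$ we have $\cP^\vee\approx\wt\cP$.
\end{prop}
\begin{proof}
Restrict the correspondences to $C$ and $\wt C$. The map $\pi_*$ vanishes on $J(C)$, so by \eqref{eq:corr} $\Phi$ induces a homomorphism $P^\vee\to\wt P$. In the same way $\Psi$ induces $\wt P^\vee\to P$. The composition
$$P\to P^\vee\to\wt P\to\wt P^\vee\to P$$
is multiplication by 2, of degree 16. The first and third maps have degree 4, so the other two are isomorphisms.
\end{proof}

For $S$ as in \eqref{eq:S}, let $\iota_0$ be Beauville's birational involution of $S^{[2]}$, which sends $\xi$ to its residual subscheme on the line that it spans. Put $\iota=\iota_0\circ\tau$.

\begin{prop}\label{hilb}
For every $(S,\tau)\in\fM$ there is a rational map $S^{[2]}\dashrightarrow\cP^\vee$ of degree 2, which lifts the map sending $\xi$ to the line through $\pi(\xi)$. If $(S,\tau)\in\fU$, its covering involution is $\iota$, and therefore
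$$S^{[2]}/\iota\approx\wt\cP,\qquad \wt S^{[2]}/\wt\iota\approx\cP.$$
\end{prop}
\begin{proof}
The generic fibre of $S^{[2]}\dashrightarrow\PP^{2\vee}$ is birational to the symmetric square of $C$, hence to the theta divisor $\Theta\subset\Pic^2(C)$. The quotient $\Pic^2(C)/\rho^*J(E)$ is a torsor under $P^\vee$. It is trivial, because $\rho^*\Pic^1(E)$ is a rational point of it. The projection of $\Theta$ to this quotient has degree $\Theta\cdot\rho^*J(E)=2$.

If $(S,\tau)\in\fU$, then $\iota\xi\sim K_C-\tau\xi$ and $K_C=\rho^*\mu^*\mathcal O(1)$. So $\xi-\iota\xi$ belongs to $\rho^*J(E)$, and $\iota$ is the covering involution. We conclude by Proposition \ref{pantazis}.
\end{proof}

\textbf{Remark}: In \cite[Corollary 5.7]{MT}, quoted as \cite[Theorem 1.7]{Menet}, the quotient $S^{[2]}/\iota$ is said to be birational to $\cP$ itself. However, the map $\xi\mapsto\xi-\tau\xi$ from $S^{[2]}$ to $\cP$ is the map above followed by an isogeny $P^\vee\to P$ of degree 4, so it has degree 8. By Corollary \ref{codim}, $S^{[2]}/\iota$ and $\cP$ are not birational for very general $S$. We do not use that statement, and we will recover the Torelli theorem of \cite{Menet} independently of it.

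\begin{cor}\label{pg}
For every $(S,\tau)\in\fM$ the geometric genus $p_g(\cP)$ is positive.
\end{cor}
\begin{proof}
A birational involution of $S^{[2]}$ preserves the square of the symplectic form. Hence $p_g(\cP^\vee)>0$, and $\cP$ dominates $\cP^\vee$.
\end{proof}

\section{The periods of $S$ and $\wt S$}\label{periods}
\subsection{Some lattices}
An even lattice $L$ is \emph{2-elementary} if $A_L\simeq(\Z/2)^a$. One puts $\delta=0$ if all vectors of $L^\vee$ have integral square, and $\delta=1$ otherwise. If $L$ is indefinite, it is determined by its signature $(b^+,b^-)$ and by $a$ and $\delta$; moreover $\delta=0$ forces $b^+\equiv b^-\bmod 4$ \cite[Theorem 3.6.2]{Nikulin}. Both $T$ and $\Lambda$ have $a=8$ and $\delta=1$. In particular $\Lambda\simeq U\oplus T$.

If $\delta=1$, we put
$$L^\circ=\{x\in L^\vee\mid x^2\in\Z\},\qquad \wh L=(L^\circ)^\vee.$$
Then $L^\circ$ is a subgroup of index 2 in $L^\vee$. So $\wh L$ is the only overlattice of index 2 of $L$ whose dual consists of vectors with integral square.

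\begin{lemme}\label{E7}
Let $L$ be $T$ or $\Lambda$, so that $L$ is the orthogonal complement of $M$ in an even unimodular lattice and $A_L\simeq A_M$. Then $L\subset\wh L\subset L^\circ$, and $\wh L$ is an odd lattice with even sublattice $L$. The bilinear form of the quadratic space $L^\circ/L$ over $\mathbb F_2$ has radical $\wh L/L$. Every isometry of this quadratic space is induced by an isometry of $M$.
\end{lemme}
\begin{proof}
Write $M=(\Pic X)(2)$. Then $A_M=\Pic X/2\Pic X$, with the form $D^2/2$. Since $D^2\equiv K_X\cdot D\bmod2$, the subgroup $L^\circ/L$ consists of the classes of even degree. It is $E_7/2E_7$, where $E_7(-1)=K_X^\perp$. Its orthogonal $\wh L/L$ is generated by $K_X$, on which the form takes the value 1. Finally, the Weyl group of $E_7$ acts on $\Pic X$ and maps onto the orthogonal group of $E_7/2E_7$ \cite[Ch.~VI, \S4, Exercise 3]{Bourbaki}.
\end{proof}

Let $I=\Z f+\Z\theta$ be the unimodular lattice with $f^2=0$, $(f,\theta)=1$, $\theta^2=-1$.

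\begin{lemme}\label{split}
We have $\wh\Lambda\simeq I\oplus\wh T$, and any two embeddings of $I$ in $\wh\Lambda$ differ by an isometry of $\Lambda$.
\end{lemme}
\begin{proof}
Let $W$ be an odd lattice with even sublattice $W_0$, and let $u\in W$ have odd square. Then $f$ and $\theta+u$ span a copy of $U$, so the even sublattice of $I\oplus W$ is isometric to $U\oplus W_0$. For $W=\wh T$ we get $\Lambda$. The dual $I\oplus T^\circ$ of $I\oplus\wh T$ has integral squares, so $I\oplus\wh T=\wh\Lambda$.

Now let $\wh\Lambda=I\oplus W$ be any splitting. Then $W^\vee\subset\Lambda^\circ$ has integral squares and $2W^\vee\subset W$. As $W$ has signature $(2,12)$, it cannot be even. So $\Lambda\simeq U\oplus W_0$, which gives $W_0\simeq T$ and $W=\wh{W_0}\simeq\wh T$.
\end{proof}

From now on we identify $\wh\Lambda$ with $I\oplus\wh T$. Each $\omega\in\Omega$ then defines a Hodge structure on $\Lambda$ for which $f$ and $\theta$ have type $(1,1)$.

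\begin{lemme}\label{extend}
Let $N$ and $N'$ be primitive nondegenerate sublattices of an even unimodular lattice $L$. If $N^\perp$ contains $U(2)$, every isometry $N\to N'$ extends to $L$.
\end{lemme}
\begin{proof}
Put $K=N^\perp$. For odd $p$, the $p$-part of $A_K$ is generated by at most $\operatorname{rk}K-2$ elements, because $U(2)_p$ is unimodular. If the 2-part needs $\operatorname{rk}K$ generators, then $K(1/2)$ is an integral lattice containing $U$, so $U(2)$ is an orthogonal summand of $K$. These are the hypotheses of \cite[Theorem 1.14.2]{Nikulin}. Hence $K$ is unique in its genus and $O(K)\to O(A_K)$ is onto. The lemma follows from \cite[Corollary 1.5.2]{Nikulin}.
\end{proof}

\subsection{The Fricke involution}
The lattice $T^*=T^\circ(2)$ is even, and its dual is $\frac12\wh T$. By Lemma \ref{E7} it is 2-elementary, with $a=14-6=8$ and $\delta=1$. So $T^*\simeq T$. As subgroups of $T_\Q$ we have
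\begin{equation}\label{eq:star}
(T^*)^\circ=\tfrac12T,\qquad \wh{T^*}=T^\vee.
\end{equation}
In particular $O(T^*)=O(T)$, and $T^{**}$ is identified with $T$ by multiplication by 2. An isometry $T^*\to T$ is therefore a similitude of $T_\Q$ which normalizes $O(T)$. It induces a biregular involution
$$\Fr:\fF\to\fF,$$
which does not depend on the choice of the isometry. We call it the \emph{Fricke involution}.

\begin{prop}\label{fricke}
For $(S,\tau)\in\fU$, the correspondence $\Phi$ induces a Hodge isometry $H^-(S)^\circ(2)\to H^-(\wt S)$. In other words, $\Fr$ sends the period of $(S,\tau)$ to that of $(\wt S,\wt\tau)$.
\end{prop}
\begin{proof}
The map $\pi_*$ vanishes on $H^-(S)$, and $\Psi$ is adjoint to $\Phi$. So by \eqref{eq:corr}, $\Phi$ maps $H^-(S)$ to $H^-(\wt S)$ and multiplies the form by 2.

Let $x\in H^-(S)^\circ$. By unimodularity there is $D\in\Pic X$ such that $y=\frac12\rho^*D+x$ is integral. As $y^2=D^2/2+x^2$, the number $D^2$ is even, and so is $d=-K_X\cdot D$. By \eqref{eq:corr},
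$$\Phi(\rho^*D)=\Phi(y+\tau y)=\wt\pi^*\pi_*y=d\wt H.$$
Hence $\Phi(x)=\Phi(y)-\frac d2\wt H$ is integral. Thus $\Phi$ embeds $H^-(S)^\circ(2)$ isometrically in $H^-(\wt S)$. Both lattices are isometric to $T$, so this embedding is onto.
\end{proof}

\subsection{Self-dual pairs}
We now list the fixed points of $\Fr$ among the pairs of quartics considered in \cite{Menet}.

\begin{prop}\label{selfdual}
Let $(S,\tau)\in\fU$ and put $h=F-G$. Assume that the two quartics are tangent at eight distinct points. Then $(S,\tau)\simeq(\wt S,\wt\tau)$ if and only if, in suitable coordinates, one of the following holds:
\begin{itemize}
\item[(a)] $Q=xy+z^2$ and $h$ is odd in $z$;
\item[(b)] $Q=xy$ and $h\in\C x^4+\C[y,z]$;
\item[(c)] $Q=xy$ and $h\in\langle x^4,y^4,z^4,y^2z^2,x^2yz\rangle$;
\item[(d)] $Q=x^2+y^2$ and $h\in\langle z^4,x^3y,xy^3\rangle$.
\end{itemize}
\end{prop}
\begin{proof}
An isomorphism of pairs preserves the fixed curve, which is a plane section, so it is linear. Thus the pairs are isomorphic if and only if $Q\circ g=Q$ and $h\circ g=-h$ for some $g\in GL_3$. Such a $g$ has finite order, since $g^2$ preserves $F$. Replacing it by an odd power, we assume that its order is a power of 2. By hypothesis the scheme $Q=h=0$ consists of eight reduced points, so $Q$ has rank 2 or 3.

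Suppose that the rank is 3. Up to sign, $g=\diag(a,a^{-1},1)$ with $Q=xy+z^2$. Looking at the point $(1:0:0)$, we see that $x^4$ or $x^3z$ occurs in $h$. Hence $a^4=-1$ or $a=-1$, and the second case is (a). In the first, $h=\alpha x^4+\beta y^4$ with $\alpha\beta\ne0$. Then $g$ can be replaced by an involution $(x,y,z)\mapsto(\lambda y,x/\lambda,z)$, and we are again in case (a).

Suppose that the rank is 2, so that $Q\in\C[x,y]$, and choose $z$ with $z\circ g=cz$. The monomial $z^4$ occurs in $h$, so $c^4=-1$. If $g$ exchanges the two lines of $Q$, we can take $Q=x^2+y^2$ and $g=\diag(1,-1,c)$, which gives (d). Otherwise $Q=xy$ and $g=\diag(a,a^{-1},c)$. Again $x^4$ or $x^3z$ occurs, and in both cases $a^4=-1$. So $g=c\cdot\diag(\alpha,\beta,1)$ with $\alpha^4=\beta^4=1$ and $\alpha\beta=\pm i$. After exchanging $x$ and $y$ if necessary, $\alpha=\pm i$ and $\beta=\pm1$. This gives (b) and (c). The same matrices prove the converse.
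\end{proof}

\section{Duality on the whole moduli space}\label{whole}
Let $Y\to B$ be a Lagrangian fibration on an orbifold of Nikulin type. Its \emph{class} $f_Y$ is the primitive class on the ray of the pull-back of an ample divisor.

\begin{defi}\label{prymtype}
The fibration is of \emph{Prym type} if $\wh{H^2(Y,\Z)}$ contains a $(1,1)$-class of odd square whose product with $f_Y$ is 1.
\end{defi}

Such a $Y$ is projective. Adding a multiple of $f_Y$, we can make the square equal to $-1$. By Lemma \ref{split} there is then a marking which sends $f_Y$ to $f$ and the period of $Y$ to some $\omega\in\Omega$. The image of $\omega$ in $\fF$ is determined by the Hodge lattice $f_Y^\perp/\Z f_Y\simeq T$. We call it the \emph{period} of the fibration.

We will pass from general periods to arbitrary ones by a version of the theorem of Matsusaka and Mumford \cite{MM} for fibrations. Let $D$ be a disc, which we shrink freely. A \emph{family of fibrations} consists of
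\begin{itemize}
\item a $D$-morphism $\cZ\to\cB$ of reduced irreducible spaces, projective over $D$;
\item a Zariski open set $\cB^0\subset\cB$, smooth over $D$ with nonempty irreducible fibres $B_s$, above which $\cZ\to\cB$ is smooth with connected fibres.
\end{itemize}
We write $Z_s$ for the preimage of $B_s$. Near $0$ these data are algebraic over the ring $\mathcal O_{D,0}$. In particular, if the fibres are abelian surfaces, the relative $\Pic^0$ gives a family of dual fibrations.

\begin{lemme}\label{special}
Let $\cZ$ and $\cZ'$ be families of fibrations.
\begin{itemize}
\item[(1)] If $Z_s\to B_s$ has a rational section for all but countably many $s$, then so does $Z_0\to B_0$.
\item[(2)] Suppose that $Z_s\approx Z'_s$ and $p_g(Z_s)=1$ for all but countably many $s$. If $p_g(Z_0)$ and $p_g(Z_0')$ are positive, then $Z_0\approx Z_0'$.
\end{itemize}
\end{lemme}
\begin{proof}
The closures of rational sections, and the pairs of graphs of compatible birational maps, are parametrized by countably many locally closed subsets of relative Hilbert spaces. One of these subsets is irreducible with uncountable image in $D$. Its closure is projective over $D$, so it maps onto $D$. Take a general germ of curve in this closure through a point above $0$. After a base change $s\mapsto s^m$, we obtain in case (1) a meromorphic section of $\cZ\to\cB$. In case (2) we obtain compatible bimeromorphic maps $\cZ\dashrightarrow\cZ'$ and $\cB\dashrightarrow\cB'$ over $D$.

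In case (1) the section is defined at the general point of the divisor $B_0$, because $\cB^0$ is smooth.

In case (2) let $\mathcal W\to D$ be a projective resolution of the graph of $\cZ\dashrightarrow\cZ'$, on which the strict transforms $E,E'$ of $Z_0,Z_0'$ are smooth. The higher direct images of $\omega_{\mathcal W}$ on $D$ are torsion free \cite{Kollar,Takegoshi}. So the dualizing sheaf of the central fibre satisfies $h^0(\omega_{W_0})=1$. If $E\neq E'$, then $\omega_E\oplus\omega_{E'}$ embeds in $\omega_{W_0}$, which is impossible. Hence $Z_0$ and $Z_0'$ define the same valuation of the function field of $\cZ$. On the function field of $\cB$, it restricts to the valuation defined by $B_0$ and to the one defined by $B_0'$. Passing to residue fields gives $Z_0\approx Z_0'$.
\end{proof}

\begin{thm}\label{duality}
The period gives a bijection between the equivalence classes of fibrations of Prym type and the points of $\fF$. Let $Y_\omega$ denote a fibration with period $\omega$. Then:
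\begin{itemize}
\item[(1)] $\cP_{(S,\tau)}\approx Y_\omega$ for every $(S,\tau)\in\fM$ with period $\omega$;
\item[(2)] for every $\omega\in\fF$, the fibration $Y_\omega$ has a rational section and
$$Y_\omega^\vee\approx Y_{\Fr(\omega)}.$$
\end{itemize}
\end{thm}
\begin{proof}~
\begin{itemize}
\item Step 1: \emph{Equivalent fibrations have the same period}

An equivalence $\varphi:Y\dashrightarrow Y'$ of Lagrangian fibrations on projective orbifolds of Nikulin type induces a Hodge isometry. A multiple of $\varphi_*f_Y$ is represented by an effective divisor which does not dominate the base. It is therefore part of an effective divisor whose class is a multiple of $f_{Y'}$. As $f_{Y'}$ is nef and isotropic, $(\varphi_*f_Y,f_{Y'})=0$. Both classes are primitive and isotropic, so the Hodge index theorem gives $\varphi_*f_Y=f_{Y'}$. Hence, if one of the fibrations is of Prym type, so is the other, with the same period.

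\item Step 2: \emph{Every period occurs}

Fix $\omega\in\Omega$. Choose a real $(1,1)$-class $\alpha$, orthogonal to no wall, with $\alpha^2>0$ and $c=(\alpha,f)>0$. Suppose that a wall $v$ is orthogonal to $\alpha+sf$ with $s>0$. Then $b=(v,f)$ is a nonzero integer. Projecting $v$ to the hyperbolic plane spanned by $\alpha$ and $f$, we get
$$-12\le v^2\le-\frac{2sb^2}{c}-\frac{\alpha^2b^2}{c^2},$$
so $s\le6c$. The classes $\alpha+sf$ with $s>6c$ thus lie in a single chamber, whose closure contains $f$. By parts (4) and (5) of Theorem \ref{known}, there is a fibration of Prym type with period $\omega$.

\item Step 3: \emph{General periods}

Let $\omega$ be general, and let $(S,\tau)$ have period $\omega$. It belongs to $\fU$ by Lemma \ref{inU}. We show that $Y\approx\cP_{(S,\tau)}$ for every $Y$ of Prym type with period $\omega$.

By Proposition \ref{fricke}, $\Pic\wt S=M$. So all curves on $\wt S$ have even degree, and $\wt S$ contains no line. Beauville's involution of $\wt S^{[2]}$ is then regular, and it acts on $H^2$ by $x\mapsto-x+(x,\eta)\eta$, where $\eta$ is the Plücker class, of square 2 (see \cite{Beau} and \cite[Section 4.1]{OG}). Hence $\wt\iota$ is symplectic and its invariant lattice contains $\Z\eta\oplus H^-(\wt S)$. The two lattices are equal, as both have rank 15 and discriminant $2^9$.

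Let $M'$ be the orbifold attached to $(\wt S^{[2]},\wt\iota)$. By Theorem \ref{known}(1), $H^2(M',\Z)$ is the even sublattice of
$$(\Z f+\Z\theta)\oplus H^-(\wt S)^\vee(2),\qquad f=\tfrac12\eta-\theta,$$
and the first summand is $I$. By \eqref{eq:star} and Proposition \ref{fricke}, applied to $\wt S$, the second summand is Hodge isometric to $\wh{H^-(S)}$. So $M'$ has period $\omega$, and there is a birational map $Y\dashrightarrow M'$.

The map $\wt S^{[2]}\dashrightarrow\PP^{2\vee}$ is given by three Plücker coordinates. Its base locus is the surface of subschemes of fibres of $\wt\pi$. The pairs of points in one fibre which are not exchanged by $\wt\tau$ are fixed by $\wt\iota$, so their closure is $\Sigma$. At a general such pair $\wt\pi$ is étale, so the three coordinates vanish to order exactly one along $\Sigma$. Therefore $M'\dashrightarrow\PP^{2\vee}$ is given by a net of class $\frac12(\eta-2\theta)=f$.

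The primitive isotropic $(1,1)$-classes of $M'$ are $\pm f$ and $\pm(f+2\theta)$. Only $f$ has nonnegative product with both effective classes $f$ and $2\theta$. So the nef class $f_Y$ corresponds to $f$. The transform of the net on $Y$ then has degree zero on the fibres of $Y$, so it defines the same fibration. By Proposition \ref{hilb}, $Y\approx M'\approx\cP_{(S,\tau)}$.

Together with Propositions \ref{pantazis} and \ref{fricke}, this proves the theorem for general periods.

\item Step 4: \emph{Specialization}

Let $\omega\in\Omega$ be arbitrary. Choose a small disc $D\subset\Omega$ centred at $\omega$ and contained in no hyperplane. All but countably many points of $D$ are general.

Let $Y$ be a marked fibration of Prym type with period $\omega$, and let $\cY\to D$ be its deformation along $D$. By Theorem \ref{known}(5), a multiple of $f$ defines a morphism $\cY\to\cB$ with connected fibres onto a normal space, projective over $D$. Each $Y_s$ is reduced and irreducible with isolated singularities. So $\cB\to D$ is smooth at the general point of each fibre, and $\cY\to\cB$ is smooth above it. By the Fujiki relation and the Hodge index theorem, $\theta$ restricts on a smooth fibre to a positive multiple of a Kähler class. Hence a line bundle of class $6\theta$ is very ample on these abelian surfaces. Replacing $\cY$ by its image under the corresponding meromorphic map over $\cB$, we get a family of fibrations with central member $Y$.

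If $Y'$ is a second fibration with period $\omega$, then Step 3 and Lemma \ref{special}(2) give $Y\approx Y'$. This proves that the period is a bijection.

If $\omega$ is the period of $(S,\tau)\in\fM$, deform this pair along $D$. The deformation is projective, since $M$ contains an ample class, and its Prymians form a family of fibrations over $\PP^{2\vee}\times D$. Step 3, Corollary \ref{pg} and Lemma \ref{special}(2) give (1).

By Step 3 and Lemma \ref{special}(1), $Y$ has a rational section. So its generic fibre is isogenous to that of $Y^\vee$, and $p_g(Y^\vee)\ge p_g(Y)=1$. An isometry $T^*\to T$ maps $D$ to a disc centred at a point above $\Fr(\omega)$, and we deform $Y_{\Fr(\omega)}$ along this disc. Lemma \ref{special}(2), applied to this family and to the dual family of $\cY$, gives (2).\qedhere
\end{itemize}
\end{proof}

\textbf{Remark}: By Theorem \ref{known}(3) and Step 1, for $(S,\tau)\in\fV$ the V-manifold $\cP$ is of Nikulin type, and its fibration is of Prym type, with the same period as $(S,\tau)$.

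\section{Equivalence and non-equivalence of relative Prymians}\label{last}
\subsection{The Torelli theorems}
For $\omega\in\Omega$, let $V_\omega\subset T_\Q$ be the smallest rational subspace whose complexification contains $\omega$. It contains the three lattices
$$T^0_\omega=V_\omega\cap T\ \subset\ T^1_\omega=V_\omega\cap\wh T\ \subset\ T^2_\omega=V_\omega\cap T^\circ.$$
If $\omega$ is the period of $(S,\tau)$, then $T^0_\omega$ is the transcendental lattice of $S$.

\begin{thm}\label{torelli}
Let $(S,\tau)$ and $(S',\tau')$ be any two pairs in $\fM$, with periods $\omega,\omega'$ and relative Prymians $\cP,\cP'$.
\begin{itemize}
\item[(1)] The fibrations $\cP$ and $\cP'$ are equivalent if and only if $(S,\tau)\simeq(S',\tau')$.
\item[(2)] The varieties $\cP$ and $\cP'$ are birational if and only if there is a Hodge isometry $V_\omega\to V_{\omega'}$ which maps $T^i_\omega$ onto $T^i_{\omega'}$ for $i=0,1,2$. The same criterion holds for $Y_\omega$ and $Y_{\omega'}$, for all $\omega,\omega'\in\Omega$.
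\item[(3)] If $\cP$ and $\cP'$ are birational, then $S\simeq S'$; if moreover both pairs are in $\fU$, then $\wt S\simeq\wt S'$. For a given $(S,\tau)$ there are finitely many such pairs $(S',\tau')$, and only one if $S$ has Picard number 8.
\end{itemize}
\end{thm}
\begin{proof}
Part (1) follows from Theorem \ref{duality}, since $\fM\subset\fF$.

We prove (2). By Theorems \ref{known} and \ref{duality}, the varieties are birational if and only if some isometry of $\Lambda$ sends $\omega$ to $\omega'$. The projection of $\Lambda$ to $T_\Q$ is $\wh T$, so $\Lambda^\vee\cap T_\Q=T^\circ$. Hence the $T^i_\omega$ are the intersections of $V_\omega$ with $\Lambda$, $\wh\Lambda$ and $\Lambda^\vee$, and the condition is necessary.

Conversely, let $\varphi:V_\omega\to V_{\omega'}$ be as in the statement. It induces an isometry $\overline\varphi$ between the subspaces $T^2_\omega/T^0_\omega$ and $T^2_{\omega'}/T^0_{\omega'}$ of $\Lambda^\circ/\Lambda$. It matches their intersections with the radical $\wh\Lambda/\Lambda\simeq\Z/2$, because $\varphi(T^1_\omega)=T^1_{\omega'}$. By Witt's theorem, an isometry between subspaces which meet the radical trivially extends to the whole quadratic space \cite[Theorem 8.3]{EKM}. We apply this to a complement of $T^1_\omega/T^0_\omega$ in $T^2_\omega/T^0_\omega$. The extension fixes the radical, so it extends $\overline\varphi$. By Lemma \ref{E7} it is induced by some $\gamma\in O(M)$.

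Let $L$ be the even unimodular lattice in which $\Lambda=M^\perp$. The primitive closure of $T^0_\omega\oplus M$ in $L$ is determined by the gluing map $T^2_\omega/T^0_\omega\to A_M$. So $\varphi\oplus\gamma$ maps it onto the primitive closure of $T^0_{\omega'}\oplus M$. Its orthogonal complement contains $\Z f+2\Z\theta\simeq U(2)$. By Lemma \ref{extend}, $\varphi\oplus\gamma$ extends to $L$. The extension preserves $M$, hence also $\Lambda$, and it sends $\omega$ to $\omega'$.

We prove (3). By (2), the transcendental lattices of $S$ and $S'$ are Hodge isometric. We have $\Pic S\supset M\supset U(2)$, so by Lemma \ref{extend} the isometry extends to $H^2$. The Torelli theorem for K3 surfaces gives $S\simeq S'$. The same argument applies to $\wt S$, whose transcendental lattice is $T^2_\omega(2)$ by Proposition \ref{fricke}. Finally, $H^-(S')$ is an overlattice of $T^0_\omega\oplus N$, where $N$ is negative definite of given rank and bounded discriminant. This leaves finitely many Hodge lattices, and only one if $T^0_\omega=T$.
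\end{proof}

\begin{cor}\label{codim}
Suppose that the total spaces of $Y_\omega$ and $Y_\omega^\vee$ are birational. Then $\dim V_\omega$ is even, and $\omega$ lies in a fixed countable union of subvarieties of $\Omega$ of dimension at most 6. The bound 6 is attained. In particular, a relative Prymian is never birational to its dual when $S$ has odd Picard number.
\end{cor}
\begin{proof}
The transcendental space of $Y_{\Fr(\omega)}$ is $V_\omega(2)$. So $V_\omega$ has a Hodge endomorphism $\varphi$ which multiplies the form by 2. We have $(\det\varphi)^2=2^{\dim V_\omega}$, so the dimension is even. The eigenvalue $\lambda$ of $\varphi$ on $\omega$ satisfies $|\lambda|^2=2$, so it is irrational. Its Galois conjugates have eigenspaces of the same dimension, which is therefore at most 7. There are only countably many pairs $(V_\omega,\varphi)$.

For $Q=0$ we have $G=-F$, and the two pairs \eqref{eq:S} are isomorphic. This is the 6-dimensional family of quadruple planes already noted in \cite{Menet}.
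\end{proof}

\subsection{Isomorphic Prymians}
If $\omega\in\Omega$ lies above $\fV$, we write $\cP_\omega$ for the corresponding V-manifold. We mark it so that its period is $\omega$ and the class of its fibration is $f$.

\begin{prop}\label{iso}
Let $\omega$ and $\omega'$ lie above $\fV$. Then $\cP_\omega\simeq\cP_{\omega'}$ if and only if there is $g\in O(\Lambda)$ with $g\omega=\omega'$ such that $g^{-1}f$ lies in the closure of the positive cone of $\cP_\omega$ and $(v,f)(v,g^{-1}f)>0$ for every wall $v$ of $\cP_\omega$.
\end{prop}
\begin{proof}
A wall orthogonal to $f$ would project to a vector of $\omega^\perp\cap T$ of the same square. This is excluded by the choice of $\fV$. Since $f$ is nef, the Kähler cone consists of the classes $\alpha$ of the positive cone such that $(v,f)(v,\alpha)>0$ for all walls $v$. The same holds for $\cP_{\omega'}$. So the conditions say that $g$ is a Hodge isometry which matches the Kähler cones, and we apply Theorem \ref{known}(2).
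\end{proof}

To satisfy this criterion we use a congruence which keeps all walls away from a hyperplane. Put
$$R=\theta-6f,\qquad A=\theta+7f.$$
Then $R^2=-13$, $A^2=13$, $(R,A)=0$ and $(R,f)=(A,f)=1$. Let $p$ be a prime with $p\equiv-1\bmod 156!$; there are infinitely many. By quadratic reciprocity, none of the integers $-1,\dots,-156$ is a square modulo $p$.

\begin{lemme}\label{nowall}
Let $\omega\in\Omega$, and suppose that the form on $N=\omega^\perp\cap\wh T$ is divisible by $p$. Let $g\in O(\Lambda)$ fix $R$ and preserve $I\oplus N$ and its positive cone. If $\omega$ and $g\omega$ lie above $\fV$, then $\cP_\omega\simeq\cP_{g\omega}$.
\end{lemme}
\begin{proof}
The two varieties have the same walls. Let $v=af+b\theta+n$ be one of them, with $n\in N$. We can assume that $b=(v,f)>0$. Put $x=(v,A)=a+6b$. If $x\le0$, then $v^2\le2ab-b^2\le-13$, which is false. So $v$ has the same sign on $f$ and on $A$.

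The projection of $v$ to $R^\perp$ is $v_1=\frac x{13}A+n\neq0$, and
$$x^2+13n^2=13v_1^2=13v^2+(v,R)^2\ge-156.$$
The left side is a square modulo $p$, so it is nonnegative. Thus $v_1^2\ge0$, and $v$ has constant sign on the positive cone of $R^\perp\cap(I\oplus N)_\R$. In particular it has the same sign on $A$ and on $g^{-1}A$.

Finally, the first paragraph applied to the wall $gv$ shows that $v$ has the same sign on $g^{-1}A$ and on $g^{-1}f$. We conclude by Proposition \ref{iso}.
\end{proof}

\begin{thm}\label{failure}~
\begin{itemize}
\item[(1)] There are infinitely many irreducible divisors in $\fV$ whose very general point $(S,\tau)$ has the following property. The surface $S$, of Picard number 9, has a second involution $\tau'$ with $(S,\tau')\in\fV$, such that $\cP_{(S,\tau)}\simeq\cP_{(S,\tau')}$ but the total spaces of the two dual fibrations are not birational. In particular $(S,\tau)\not\simeq(S,\tau')$.
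\item[(2)] For every $k$, the following pairs $(S,\tau)$ are dense in $\fM$ for the classical topology: $S$ has Picard number 10 and carries pairwise non-conjugate involutions $\tau=\tau_1,\dots,\tau_k$, with $(S,\tau_i)\in\fV$, whose Prymians are all isomorphic.
\end{itemize}
\end{thm}
\begin{proof}
In each part we choose a primitive negative definite sublattice $N\subset\wh T$ and put $V=N^\perp\subset T_\Q$. We take $\omega$ very general in a component of $\Omega\cap N^\perp$. Then $\omega^\perp\cap\wh T=N$, and the only isometries of $V$ which fix $\omega$ are $\pm1$. If this component meets the preimage of $\fV$, then $\omega$ lies above $\fV$. By Theorem \ref{torelli}(3), pairs with isomorphic Prymians automatically have the same underlying surface.
\begin{itemize}
\item Step 1: \emph{Two fibrations in Picard number 9}

Let $m$ be a positive multiple of $2p$, and let $d=m(13m+2)$. Write $T=U\oplus T_0$, choose a primitive vector $e\in U$ with $e^2=-d$, and put $N=\Z e$. The image of $\Omega\cap e^\perp$ in $\fF$ is a divisor. It is irreducible, because the isometry equal to $-1$ on a summand $U$ of $T_0$, and to $1$ on its complement, exchanges the two components of $\Omega$. These divisors are distinct for distinct $m$, so all but finitely many meet $\fV$. We take such an $m$. The vectors
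$$f'=m\theta+(7m+1)f+e,\qquad\theta'=R+6f'$$
satisfy $f'^2=0$, $(f',R)=(f',\theta')=1$, $\theta'^2=-1$ and $(f,f')=m>0$. Their orthogonal complement in $I\oplus N$ is generated by a vector $e'$ of square $-d$.

By Lemma \ref{split} there is $g\in O(\Lambda)$ with $gf'=f$ and $g\theta'=\theta$. As $d$ is even, $ge'$ is a primitive vector of $T$. Its orthogonal complement in $T$ is $g(V\cap T)$, of discriminant $2^8d$. For a primitive vector of square $-d$ and divisibility $r$, this discriminant is $2^8d/r^2$. So $ge'$ has divisibility 1, like $e$. Since $T$ contains $U^2$, Eichler's criterion \cite[Proposition 3.3]{GHS} shows that $ge'$ and $e$ lie in the same $O(T)$-orbit. We can thus assume that $ge'=e$. Then $g$ fixes $R$ and preserves $I\oplus N$ and its positive cone. By Lemma \ref{nowall}, $\cP_\omega\simeq\cP_{g\omega}$.

\item Step 2: \emph{Their duals are not birational}

Suppose that they are. By Theorem \ref{duality}(2), Theorem \ref{torelli}(2) and \eqref{eq:star}, some isometry of $V$ sends $\omega$ to $g\omega$ and preserves $V\cap T^\vee$. This isometry is $\pm g$.

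If $x\in T^\vee\setminus T^\circ$, then $2(x,y)\equiv y^2\bmod2$ for all $y\in\wh T$. Therefore
$$(2x+f,y)\equiv y^2\bmod 2\qquad\text{for all }y\in\wh\Lambda.$$
Choose such an $x$ in $T_0^\vee\subset V$. Then $gx$ is also in $T^\vee\setminus T^\circ$, so the congruence holds for $2gx+f$. Applying $g^{-1}$, it holds for $2x+f'$. Hence $(f'-f,y)$ is even for all $y\in\wh\Lambda$. This is false for $y\in U$ with $(e,y)=1$, and (1) is proved.

\item Step 3: \emph{Many fibrations in Picard number 10}

Take $p\ge24k$. Let $(u_1,u_1')$ and $(u_2,u_2')$ be standard bases of the two summands $U$ of $T$, and choose vectors $n_i\equiv u_i+pu_i'\bmod p^2T$. The directions of such vectors are dense. So, given $\omega_0$ above $\fV$, we can arrange that $n_1,n_2$ span a plane arbitrarily close to a negative definite real plane orthogonal to $\omega_0$. Let $N$ be the primitive closure of $\Z n_1+\Z n_2$ in $\wh T$. Then $N$ is negative definite, and we can take $\omega$ arbitrarily close to $\omega_0$.

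The vectors $n_1,n_2$ form a basis of $N_p$, with Gram matrix congruent to $\diag(2p,2p)$ modulo $p^2$. So the form on $N$ is divisible by $p$. By Hensel's lemma, $SO(N_p)$ acts on $\mathsf A=N_p^\vee/N_p\simeq\mathbb F_p^2$ through a cyclic group of order $p+1$.

The spaces $K=\Q A\oplus N_\Q$ and $V$ are indefinite of dimension at least 3. The group $\mathbf G=\Spin(K)\times\Spin(V)$ acts on $\Lambda_\Q=\Q R\oplus K\oplus V$. Let $\Gamma$ be the stabilizer of $\Lambda$ in $\mathbf G(\Q)$. As $\mathbf G(\R)$ is connected, $\Gamma$ preserves the positive cone of $I\oplus N$ and each component of $\Omega\cap N^\perp$. Since $\omega$ is very general, all points of $\Gamma\omega$ lie above $\fV$. By Lemma \ref{nowall}, they all have isomorphic Prymians.

\item Step 4: \emph{Counting the involutions}

The group $\Gamma$ acts on $\mathsf A$, which is the $p$-part of the discriminant group of $I\oplus N$. Let $\sigma\in SO(N_p)$. By Witt's theorem for unimodular $\Z_p$-lattices, $\sigma$ extends to $T_p$. We extend it to $\Lambda_p$ by the identity on $I$. Its square has determinant 1 and trivial spinor norm on both $K\otimes\Q_p$ and $V\otimes\Q_p$, so it lifts to $\mathbf G(\Q_p)$. By strong approximation \cite[Theorem 7.12]{PR}, $\Gamma$ is dense in the stabilizer of $\Lambda_p$ in $\mathbf G(\Q_p)$. So some element of $\Gamma$ acts on $\mathsf A$ as $\sigma^2$. The image of $\Gamma$ in $\operatorname{Aut}(\mathsf A)$ has therefore at least $(p+1)/2$ elements.

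Suppose that $\gamma g_1\omega=g_2\omega$, with $g_1,g_2\in\Gamma$ and $\gamma\in O(T)$. Then $\gamma$ preserves $N$. After changing the sign of $\gamma$ if necessary, $g_2^{-1}\gamma g_1$ is the identity on $V$. As $\Lambda_p$ is unimodular, $\mathsf A$ is also the $p$-part of the discriminant group of $V\cap\Lambda$. So $g_2g_1^{-1}$ acts on $\mathsf A$ as $\gamma|_N\in O(N)$. A definite lattice of rank 2 has at most 12 isometries. Hence the image of $\Gamma\omega$ in $\fM$ has at least $(p+1)/24\ge k$ points, which proves (2).\qedhere
\end{itemize}
\end{proof}

\begin{cor}
On every nonempty Zariski open subset of $\fV$, the map from pairs $(S,\tau)$ to isomorphism classes of Prymians has finite fibres of unbounded cardinality, and duality does not descend to its image. Moreover, the surface $S$ alone does not determine the birational class of $\cP$.
\end{cor}
\begin{proof}
The first assertion follows from Theorems \ref{torelli}(3) and \ref{failure}, since $\fV$ can be taken arbitrarily small. In Theorem \ref{failure}(1), the two dual pairs have isomorphic surfaces by Theorem \ref{torelli}(3), and their Prymians are not birational.
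\end{proof}

\end{document}
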